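\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{\mathrm{h}\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AQ}{\mathscr{AQ}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\el}{{\textstyle\int}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
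\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[The realization space: a short proof]{The realization space of an unstable coalgebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedermann, Raptis and Stelzer decomposed the moduli space of spaces with a given homology coalgebra into a tower whose layers are Andr\'e--Quillen cohomology spaces. We give a short proof of their theorem, for every prime field and with no finiteness hypothesis. The main step identifies the extensions of a potential stage with the sections of a single fibration, each extension being a pullback along a section. The proof uses no resolution model category, no homotopy excision, and no $k$-invariants of the stages themselves.
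\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be $\F_p$ or $\mathbb{Q}$, and let $C$ be an unstable coalgebra over $\F$. The spaces whose $\F$-homology is isomorphic to $C$, with the homology equivalences between them, form a category. Its classifying space $\M_{\rm Top}(C)$ is the \emph{realization space} of $C$. It is non-empty exactly when $C$ is the homology of a space, and its components list the different realizations. Biedermann, Raptis and Stelzer \cite{BRS} showed how to assemble this space from the Andr\'e--Quillen cohomology of $C$. The aim of this paper is to give a short proof of their theorem.
\vspace*{3mm}

The realization question goes back to Steenrod \cite{Steenrod}. Halperin and Stasheff \cite{HS} developed an obstruction theory for the rational case, and Blanc \cite{Blanc} found obstructions in Andr\'e--Quillen cohomology over every prime field. Blanc, Dwyer and Goerss \cite{BDG}, working on the analogous problem for homotopy groups, organized such obstructions into a tower of moduli spaces. The memoir \cite{BRS} does this for homology. Its proof rests on resolution model categories \cite{Bou03}, the spiral exact sequence with its module structure, K\"unneth spectral sequences, two homotopy excision theorems, and the moduli of two families of twisted Eilenberg--MacLane objects.

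The closest earlier work in method is that of Pstr\k{a}gowski \cite{Pst}, who reproved the results of \cite{BDG} using product-preserving functors and thereby removed the need for homotopy excision. He develops modules and Postnikov invariants for such functors, classifies their Postnikov extensions, and then transfers the invariants to an algebraic category. Balderrama \cite{Bal} extended this to a wide class of algebraic theories. Balderrama and Pstr\k{a}gowski \cite{BP1,BP2} obtain much more general decompositions from a theory of square-zero extensions of $\infty$-categories.
\vspace*{3mm}

Here are the results of \cite{BRS} that we prove. An \emph{$\infty$-stage} for $C$ is a cosimplicial space whose homology is a resolution of $C$. A \emph{potential $n$-stage} is a cosimplicial space with the invariants of the $(n+1)$-skeleton of an $\infty$-stage (Definition~\ref{def:potential}). These objects have moduli spaces $\M_n(C)$, $0\le n\le\infty$, and derived skeleta give maps $\sk_n^c\colon\M_n(C)\to\M_{n-1}(C)$. A \emph{GEM} is a product of Eilenberg--MacLane spaces of $\F$-vector spaces.
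\vspace{2mm}

\noindent{\bf Theorem~\ref{thm:top}.}
{\it Assume that the homology spectral sequence converges strongly for every $\infty$-stage for $C$ whose terms are GEMs. Then totalization of such stages gives an equivalence $\M_\infty(C)\simeq\M_{\rm Top}(C)$. The assumption holds when $C_0=\F$ and $C_1=0$.}
\vspace{2mm}

\noindent{\bf Theorem~\ref{thm:limit}.}
{\it For every $C$, the map $\M_\infty(C)\to\holim_n\M_n(C)$ is an equivalence.}
\vspace{2mm}

Let $C[n]$ be the $C$-comodule obtained by raising degrees by $n$, and let $\Aut_C(C[n])$ be the automorphism group of the pair $(C,C[n])$. This group acts on the Andr\'e--Quillen space $\AQ^k_C(C;C[n])$ and fixes its zero. The homotopy orbit space is written $\widetilde{\AQ}{}^k_C(C;C[n])$. The central result describes one step of the tower.
\vspace{2mm}

\noindent{\bf Theorem~\ref{thm:square}.}
{\it For every $C$ and $n\ge1$, the map $\sk^c_n$ is a homotopy pullback of the zero section:}
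\[
\xymatrix{
\M_n(C)\ar[rr]\ar[d]_{\sk^c_n}&&B\Aut_C(C[n])\ar[d]^{[0]}\\
\M_{n-1}(C)\ar[rr]^-{H_*}&&\widetilde{\AQ}{}^{n+2}_C(C;C[n]).}
\]

\noindent{\bf Corollary~\ref{cor:fibre}.}
{\it Every non-empty homotopy fibre of $\sk^c_n$ is equivalent to $\AQ^{n+1}_C(C;C[n])$.}
\vspace{2mm}

\noindent{\bf Theorem~\ref{thm:zero}.}
{\it For every $C$, we have $\M_0(C)\simeq B\Aut(C)$.}
\vspace*{3mm}

The proof attaches to a cosimplicial space $X^\bullet$ two functors of a GEM $G$,
\[
F(G)=|\map(X^\bullet,G)|\quad\text{and}\quad\ol F(G)=|[X^\bullet,G]|.
\]
The second depends only on $H_*X^\bullet$. Our main tool is Theorem~\ref{thm:sections}: if $X^\bullet$ is a potential $(n-1)$-stage, then \emph{the potential $n$-stages over it are precisely the pullbacks $F\times_{\ol F}\pi_0F$ along the sections of $\ol F\to\pi_0F$}. This follows from the universal property of Postnikov truncation and one connectivity statement about the fibre of $F\to\ol F$. It takes the place of both the classification of Postnikov extensions of product-preserving functors and the transfer of their invariants to algebra. The only fibration left to classify is $\ol F\to\pi_0F$. It is a diagram of simply connected Eilenberg--MacLane spaces on an ordinary category, and the cohomology of that category is Andr\'e--Quillen cohomology.

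Several ideas are borrowed. The passage from resolutions to product-preserving functors is taken from \cite{Pst}, where it is credited to Mazel-Gee; related uses are in \cite{BB,HL}, and infinite products are treated in \cite{Bal,BP1}. Lemma~\ref{lem:spiral} is the spiral sequence of Dwyer, Kan and Stover \cite{DKS}, read as a fibre sequence as in \cite{Pst}. That a stage extends exactly when its algebraic image splits is already in \cite{BDG,BRS}, and in a stable setting Pstr\k{a}gowski and VanKoughnett \cite{PV} describe extensions by sections of a square-zero extension. Section~\ref{sec:AQ} follows ideas of Andr\'e \cite{Andre} and of Dwyer and Kan \cite{DKobs}. Our contribution is the direct argument for Theorem~\ref{thm:sections} and the short route from it to the moduli spaces of \cite{BRS}.

Apart from standard homotopy theory we quote two results. One is that the homology of a GEM is cofree. The other is a convergence theorem of Bousfield, which is needed only for the last sentence of Theorem~\ref{thm:top}. From \cite{BRS} we take only definitions.
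\vspace*{3mm}

Section~\ref{sec:res} constructs the functors $F$ and $\ol F$ and shows that resolutions exist and are essentially unique. Section~\ref{sec:nat} computes the fibre of $F\to\ol F$ and identifies the moduli space of cosimplicial spaces with a space of functors. Section~\ref{sec:AQ} contains the algebra. Section~\ref{sec:moduli} proves Theorem~\ref{thm:sections} and deduces the results above. Appendix~\ref{sec:app} records a standard comparison of classifying spaces.

\section{Cosimplicial resolutions}\label{sec:res}

After fixing notation, we associate to each cosimplicial space a product-preserving functor on GEMs. In Subsection~\ref{subsec:res} we show that every such functor arises in this way, and that the choices form a weakly contractible category.

\subsection{Preliminaries}
We use the language of $\infty$-categories \cite{HTT} and write $\mc S$ for the $\infty$-category of spaces. Limits, fibres and totalizations are the homotopy invariant ones. We write $|-|$ for geometric realization, $B$ for the classifying space of a category, and $\tau_{\le n}$ for Postnikov truncation, applied objectwise to functors. Products are indexed by arbitrary small sets, and large categories are handled in a larger universe. For a space-valued functor $F$, the $\infty$-category of pairs $(G,x)$ with $x\in F(G)$ is denoted by $\el F$. A \emph{cosimplicial space} is a cosimplicial simplicial set. Every functor $\Delta\to\mc S$ is equivalent to one \cite[4.2.4.4]{HTT}.

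Let $\G\subset\mc S$ be the full subcategory of GEMs, and $\hG$ its homotopy category. Up to equivalence its objects are the spaces $K(V)=\prod_{m\ge0}K(V_m,m)$ for graded $\F$-vector spaces $V$, that is, the spaces underlying simplicial vector spaces. The category $\G$ is closed under products, and each of its objects is a retract of a product of spaces $K_m=K(\F,m)$. Morphisms in $\G$ need not be linear or pointed. When we write $\Omega G$, a simplicial vector space representing $G$ has been chosen.

Let $\CA$ be the category of unstable coalgebras as defined in \cite{BRS}. For $\F=\mathbb Q$ these are the graded cocommutative coalgebras that are spanned in degree $0$ by set-like elements. The following classical theorem comes from the computations of Cartan and Serre; see \cite[4.4]{Bou87} and \cite{Bou89} for $\F_p$, and \cite[Appendix B]{Quillen} for $\mathbb Q$.

\begin{theorem}\label{thm:cofree}
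For $C\in\CA$ and any graded vector space $V$, the fundamental class induces a bijection $\Hom_{\CA}(C,H_*K(V))\cong\Hom_\F(C,V)$.
\end{theorem}

In particular $[Y,G]\cong\Hom_\CA(H_*Y,H_*G)$ for every space $Y$ and GEM $G$.

\subsection{The functor of a cosimplicial space}
Let $\mc P\subset\Fun(\G,\mc S)$ be the full subcategory of product-preserving functors. It is closed under limits and truncations, and its equivalences are detected on the objects $K_m$.

A functor on $\hG$ restricts to a functor on $\G$, which we denote by the same symbol. We write $F\mapsto\ol F$ for left Kan extension along $\G\to\hG$, and $\eta\colon F\to\ol F$ for the unit. A map between two functors on $\hG$ always means a map in $\Fun(\hG,\mc S)$. Set-valued functors on $\G$ and on $\hG$ are the same thing, so $\pi_0F=\pi_0\ol F$.

For a cosimplicial space $X$ put
\[
F_X(G)=|\map(X^\bullet,G)|.
\]
We recall three notions from \cite{BRS}. A map of cosimplicial spaces is a \emph{$\G$-equivalence} if it induces an isomorphism on the cohomotopy $\pi^*H_*$. Given a functorial Reedy cofibrant replacement $X'\to X$, the \emph{natural homotopy groups} of $X$ are the homotopy groups of the simplicial sets $\Hom(X'^\bullet,K_m)$, and the \emph{derived skeleton} is $\sk_n^cX=\sk_nX'$.

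\begin{lemma}\label{lem:FX}
Let $X$ be a cosimplicial space.
\begin{itemize}
\item[(a)] There is a natural $\G$-equivalence $X\to RX$ to a cosimplicial GEM which induces an equivalence $F_{RX}\simeq F_X$.
\item[(b)] We have $\ol{F_X}(G)=|[X^\bullet,G]|$, with $\eta$ the evident map. Both $F_X$ and $\ol{F_X}$ preserve products, and $\pi_s\ol{F_X}(K(V))\cong\Hom_\F(\pi^sH_*X,V)$.
\item[(c)] The natural homotopy groups of $X$ are the groups $\pi_sF_X(K_m)$, and the map $F_X\to F_{\sk^c_nX}$ is the $(n-1)$-truncation.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be a simplicial vector space.

(a) Let $T$ be the free simplicial vector space monad, and put $(RX)^s=T^{s+1}X^s$. Linear extension of maps gives the augmented simplicial object $\map(T^{\bullet+1}Y,G)\to\map(Y,G)$ an extra degeneracy, and the same then holds after applying $\pi_0$. Hence $X\to RX$ induces equivalences on $|\map(-,G)|$ and on $|[-,G]|$. Since $[X^\bullet,K(V)]=\Hom_\F(H_*X^\bullet,V)$, it is a $\G$-equivalence.

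(b) By the proof of (a), we may assume that $X$ is a cosimplicial GEM. Left Kan extension preserves colimits and sends $\map(X^s,-)$ to $[X^s,-]$, which gives the formula for $\ol{F_X}$ and its homotopy groups. Both realizations are computed by diagonals. These are simplicial vector spaces, hence Kan complexes, and they commute strictly with products in $G$.

(c) Let $X$ be Reedy cofibrant. Evaluation at a vertex $G^{\Delta^q}\to G$ is a trivial fibration, hence so is $\Hom(X^\bullet,G^{\Delta^q})\to\Hom(X^\bullet,G)$. Realizing in $q$ gives $\Hom(X^\bullet,G)\simeq F_X(G)$. Finally, $\sk_nX$ is Reedy cofibrant, and $\Hom(\sk_nX^\bullet,G)=\cosk_n\Hom(X^\bullet,G)$ is the $(n-1)$-st Postnikov section.
\end{proof}

\subsection{Existence and uniqueness of resolutions}\label{subsec:res}
Fix $F\in\mc P$ and put $\mc D=(\el F)^{\op}$. This category has coproducts because $F$ preserves products. By the Yoneda lemma, a simplicial object $Q$ of $\mc D$ is the same as a functor $X\colon\Delta\to\G$ with a map $F_X\to F$. We call $Q$ a \emph{resolution} if this map is an equivalence. Resolutions span a full subcategory $\Res(F)$ of $\Fun(\Delta^{\op},\mc D)$.

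For $d=(G,x)$, the fibre of $F_X(G)\to F(G)$ over $x$ is $|\map_{\mc D}(d,Q_\bullet)|$. Thus $Q$ is a resolution if and only if this space is contractible for all $d=(K_m,x)$. Up to equivalence there is only a set of such $d$.

\begin{lemma}\label{lem:res}
Every simplicial object of $\mc D$ maps to a resolution, and $B\Res(F)$ is contractible.
\end{lemma}

\begin{proof}
For a simplicial set $L$, let $L\cdot d$ be the simplicial object $i\mapsto\coprod_{L_i}d$. Start with a simplicial object $Q^{(-1)}$. For $j\ge0$, form $Q^{(j)}$ from $Q^{(j-1)}$ by attaching a copy of $\Delta^j\cdot d$ along each homotopy class of maps $\partial\Delta^j\cdot d\to Q^{(j-1)}$, for every $d=(K_m,x)$. These pushouts exist, since in each degree they only add summands. They change nothing in degrees below $j$, so the colimit $Q$ exists, and every map $\partial\Delta^j\cdot d\to Q$ extends to $\Delta^j\cdot d$. This says that the matching maps of the simplicial space $\map(d,Q_\bullet)$ are surjective on $\pi_0$. Such a simplicial space has contractible realization \cite[6.5.3.11]{HTT}, so $Q$ is a resolution.

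In particular $\Res(F)$ is non-empty. By subdivision, every map from a sphere to $B\Res(F)$ is represented by a functor $P\colon K\to\Res(F)$ on a finite poset. It suffices to join $P$ to a constant functor by natural transformations. For $U\subset K$, let $\beta(U)$ be the diagonal of the bar construction
\[
(i,j)\longmapsto\coprod_{k_0\le\dots\le k_i\text{ in }U}P(k_0)_j .
\]
(This is coherently defined: it is the image of a strict diagram of formal finite coproducts of objects of $K$ under the coproduct-preserving extension of $P$.) For $U=K_{\le k}$, the augmentation to $P(k)$ has an extra degeneracy in the $i$-direction, given by appending $k$. Hence $|\map(d,\beta(K_{\le k}))|\simeq|\map(d,P(k))|$, and $\beta(K_{\le k})$ is a resolution. Choose a map from $\beta(K)$ to a resolution $Q$. Then
\[
P(k)\longleftarrow\beta(K_{\le k})\longrightarrow Q
\]
is a zigzag in $\Res(F)$ which is natural in $k$.
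\end{proof}

\section{Natural homotopy groups}\label{sec:nat}

The map $\eta\colon F_X\to\ol{F_X}$ compares the natural homotopy groups of $X$ with the cohomotopy of its homology. We compute its fibre, and use the answer to replace cosimplicial spaces by functors for the rest of the paper.

\subsection{The spiral fibration}
For $F\in\mc P$ and $x\in F(G)$, let $\Phi_F(G,x)$ be the fibre of $\eta\colon F(G)\to\ol F(G)$ over $\eta(x)$, pointed by $x$.

Let $k\ge1$. The evaluation maps $G^{S^k}\to G$ form a family parametrized by $S^k$, and this family becomes constant in $\hG$. So each point of $F(G^{S^k})$ determines a $k$-sphere in a fibre of $\eta$. Writing $F(G^{S^k})_x$ for the fibre over $x$ of evaluation at the base point, we obtain a map
\[
\sigma_k\colon F(G^{S^k})_x\longrightarrow\Omega^k\Phi_F(G,x),
\]
natural in $F$ and in $(G,x)\in\el F$. A linear structure on $G$ splits $G^{S^k}$ as $G\times\Omega^kG$, and so identifies the source with $F(\Omega^kG)$, naturally in $F$.

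\begin{lemma}\label{lem:spiral}
Let $F\in\mc P$.
\begin{itemize}
\item[(a)] The space $\Phi_F(G,x)$ is connected, and $\sigma_1\colon F(\Omega G)\to\Omega\Phi_F(G,x)$ is an equivalence.
\item[(b)] Suppose that $\pi_j\Phi_F(G,x)\to\pi_j(F(G),x)$ is bijective for $1\le j<k$ and all $(G,x)$. Then $\sigma_k$ induces a group isomorphism $\pi_0F(\Omega^kG)\cong\pi_k\Phi_F(G,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res} we may take $F=F_X$. For a simplicial vector space $G$, the map $\eta$ is then a surjection of simplicial vector spaces, and translation by $x$ reduces both claims to $x=0$. Let $A_s\subset\map(X^s,G)$ be the component of zero. Then $\Phi_F(G,0)=|A_\bullet|$, which is connected. We have $\Omega A_s=\map(X^s,\Omega G)$, and $\sigma_1$ is the canonical map $|\Omega A_\bullet|\to\Omega|A_\bullet|$. This is an equivalence because each $A_s$ is connected: the path space sequence $0\to\Omega A_s\to PA_s\to A_s\to0$ is exact and remains so on diagonals. This proves (a).

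At $x=0$ the map $\sigma_k$ is linear. For $k\ge2$, writing $S^k=S^1\wedge S^{k-1}$ factors it on $\pi_0$ as
\[
\pi_0F(\Omega^kG)\xrightarrow{\sigma_{k-1}}\pi_{k-1}\Phi_F(\Omega G,0)\longrightarrow\pi_{k-1}F(\Omega G)\xrightarrow{\sigma_1}\pi_k\Phi_F(G,0).
\]
So (b) follows by induction on $k$.
\end{proof}

From now on, statements about homotopy groups of functors refer to all objects and all base points.

\begin{corollary}\label{cor:shift}
Let $f\colon E\to F$ be a map in $\mc P$, and let $n\ge1$.
\begin{itemize}
\item[(a)] If $f$ is bijective on $\pi_j$ for $j<n$, then $\Phi_E\to\Phi_F$ is bijective on $\pi_j$ for $j\le n$.
\item[(b)] The map $f$ is an equivalence if and only if $\ol f$ is.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:spiral}(a). If $\ol f$ is an equivalence, then $f$ is bijective on $\pi_0$. Part (a) and the five lemma show inductively that it is bijective on every $\pi_n$. The converse is clear.
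\end{proof}

\subsection{The moduli space of cosimplicial spaces}
Let $W$ be the ordinary category of cosimplicial spaces and $\G$-equivalences, and let $\mc P^\simeq$ be the maximal $\infty$-groupoid in $\mc P$. By Lemma~\ref{lem:FX}(b) and Corollary~\ref{cor:shift}(b), a map $X\to Y$ is a $\G$-equivalence if and only if $F_Y\to F_X$ is an equivalence.

\begin{proposition}\label{prop:dictionary}
The assignment $X\mapsto F_X$ induces an equivalence $BW\simeq\mc P^\simeq$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:FX}(a), we may restrict $W$ to cosimplicial GEMs. By Lemma~\ref{lem:strict}, we may then replace it by the subcategory $\mc W\subset\Fun(\Delta,\G)$ of $\G$-equivalences. The fibre of $\mc W^{\op}\to\mc P^\simeq$ over $F$ is $\Res(F)$. As the target is an $\infty$-groupoid, Lemma~\ref{lem:res} and Quillen's Theorem~A \cite[4.1.3.1]{HTT} finish the proof.
\end{proof}

\section{Andr\'e--Quillen cohomology}\label{sec:AQ}

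This section takes place over the ordinary category $\hG$. We express Andr\'e--Quillen cohomology as the cohomology of a category, and then interpret the zero section in Theorem~\ref{thm:square} as a map that forgets a section.

\subsection{Coalgebras and derivations as functors}
For $C\in\CA$ define a set-valued functor on $\hG$, and an ordinary category, by
\[
\Lambda_C(G)=\Hom_\CA(C,H_*G),\qquad\mc J_C=\el\Lambda_C.
\]
By Theorem~\ref{thm:cofree}, $\Lambda_C$ preserves products. Let $C\to I^\bullet$ be the cosimplicial resolution given by the monad $C\mapsto H_*K(C)$. It is functorial in $C$, and it is split on underlying vector spaces. Since $H_*$ is fully faithful on $\hG$, it defines a functor $\Delta\to\mc J_C$.

\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(a)] Restriction along $\Delta\to\mc J_C$ does not change limits.
\item[(b)] The contravariant functor $C\mapsto\Lambda_C$ is fully faithful.
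\item[(c)] Evaluation $G^{S^k}\times S^k\to G$ induces a natural bijection $\Lambda_C(G^{S^k})\cong\Lambda_{C\otimes H_*S^k}(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $G=K(V)$, the augmented simplicial set $\Lambda_{I^\bullet}(G)\to\Lambda_C(G)$ is $\Hom_\F(I^\bullet,V)\to\Hom_\F(C,V)$. Its fibres are therefore contractible. The category of simplices of the fibre over $c$ is the comma category of $\Delta$ over $(G,c)$, so Theorem~A gives (a).

It also follows that $\Lambda_C$ is the coequalizer of the corepresentable functors $\Lambda_{I^1}\rightrightarrows\Lambda_{I^0}$. Hence the maps $\Lambda_C\to\Lambda_{C'}$ form the equalizer of $\Hom_\CA(C',I^0)\rightrightarrows\Hom_\CA(C',I^1)$, which is $\Hom_\CA(C',C)$. This is (b).

For (c), both sides equal $[Y\times S^k,G]$ when $C=H_*Y$, in particular when $C=I^s$. By Theorem~\ref{thm:cofree}, both sides turn $C\to I^0\rightrightarrows I^1$ into a coequalizer.
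\end{proof}

Let $M$ be a \emph{coabelian} $C$-comodule. This is a $C$-comodule with compatible Steenrod action for which the square-zero coextension $C\oplus M$ is an unstable coalgebra. The main example is $C[k]=C\otimes\widetilde H_*S^k$ for $k\ge1$, where $C\oplus C[k]=C\otimes H_*S^k$. The group $\Aut_C(M)$ of automorphisms of the pair consists of the automorphisms of $C\oplus M$ that preserve both summands.

Given a map $C\to C'$, its extensions to $C\oplus M$ form a vector space $\Der(M,C')\subset\Hom_\F(M,C')$. We obtain a functor
\[
D_M\colon\mc J_C\to\Ab,\qquad D_M(G,c)=\Der(M,H_*G).
\]
Thus $D_M(G,c)$ is the fibre of $\Lambda_{C\oplus M}(G)\to\Lambda_C(G)$ over $c$, and $D_M(K(V),c)\cong\Hom_\F(M,V)$ as a group. Lemma~\ref{lem:algebra}(c) gives a bijection
\begin{equation}\label{eq:shift}
D_{C[k]}(G,c)\cong\Lambda_C(G^{S^k})_c,
\end{equation}
natural on $\mc J_C$. For a linear structure on $G$, the right side is the group $\Lambda_C(\Omega^kG)$. The bijection is then additive, by naturality with respect to the addition of $G$.

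The \emph{Andr\'e--Quillen space} is the pointed $\Aut_C(M)$-space
\[
\AQ^k_C(C;M)=\Tot K(\Der(M,I^\bullet),k).
\]
In \cite{BRS} it is written as the space of maps under $C$ from an object $K_C(M,k)$ to the resolution of $C$. The two descriptions agree. Indeed $K_C(M,k)=C\oplus M^\bullet$, where $M^\bullet$ corresponds under the Dold--Kan equivalence to $M$ in degree $k$. By the definition of $\Der$, that mapping space is the space of maps of cochain complexes from $\F$ in degree $k$ to $\Der(M,I^\bullet)$, which is the totalization above. Lemma~\ref{lem:algebra}(a) now gives an equivalence
\begin{equation}\label{eq:AQ}
\AQ^k_C(C;M)\simeq\lim_{\mc J_C}K(D_M,k).
\end{equation}
It is pointed and $\Aut_C(M)$-equivariant, since $I^\bullet$ is functorial.

\subsection{Functors with two homotopy groups}
Let $k\ge2$, and let $A\colon\hG\to\mc S$ have homotopy only in degrees $0$ and $k$. Then $\pi_kA$ is a functor $\el\pi_0A\to\Ab$. Let $\mc T_k(C,M)$ be the $\infty$-groupoid of those $A$ for which the pair $(\pi_0A,\pi_kA)$ is isomorphic to $(\Lambda_C,D_M)$. Let $\mc T^+_k(C,M)$ be the $\infty$-groupoid of such functors equipped with a section of $A\to\pi_0A$.

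\begin{proposition}\label{prop:twostage}
The forgetful map $\mc T_k^+(C,M)\to\mc T_k(C,M)$ is equivalent to the zero section $B\Aut_C(M)\to\widetilde{\AQ}{}^{k+1}_C(C;M)$.
\end{proposition}

\begin{proof}
An automorphism of $(\Lambda_C,D_M)$ gives an automorphism of $\Lambda_{C\oplus M}$ compatible with the projection to $\Lambda_C$ and with the zero section. By Lemma~\ref{lem:algebra}(b), it comes from a unique element of $\Aut_C(M)$. So $A\mapsto(\pi_0A,\pi_kA)$ maps both spaces to $B\Aut_C(M)$, and it remains to identify the fibres with their actions.

Let $\mc K\subset\mc S$ be the full subcategory of Eilenberg--MacLane spaces of degree $k$. The functor $\pi_k$ identifies the category $\mc K_*$ of pointed objects with $\Ab$. Consequently, for $Y,Y'\in\mc K$ and $y\in Y$, the map
\[
(\pi_k,\mathrm{ev}_y)\colon\map(Y,Y')\to\Hom(\pi_kY,\pi_kY')\times Y'
\]
is an equivalence. This shows that every morphism of $\mc K$ is cocartesian for $\pi_k\colon\mc K\to\Ab$, and that every homomorphism out of $\pi_kY$ lifts. So $\pi_k$ is a left fibration, with a section $\Ab\simeq\mc K_*\to\mc K$. Its fibre over $N$ is connected and, by the same formula, has loop space $K(N,k)$, naturally in $N$. Hence it is classified by the functor $N\mapsto K(N,k+1)$, and the section is the base point.

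A functor $A$ with a map to $\Lambda_C$ is the same as a functor $\mc J_C\to\mc S$, obtained by taking fibres. So the fibre of $\mc T_k(C,M)\to B\Aut_C(M)$ is the space of lifts of $D_M\colon\mc J_C\to\Ab$ to $\mc K$. Sections of a left fibration compute the limit of its classifying functor \cite[3.3.3.4]{HTT}, so this space is $\lim_{\mc J_C}K(D_M,k+1)$. The fibre for $\mc T^+_k(C,M)$ is the space of lifts to $\mc K_*$, which is contractible and maps to the base point. All of this is natural in the pair $(\Lambda_C,D_M)$, and \eqref{eq:AQ} completes the proof.
\end{proof}

\section{Moduli spaces of realizations}\label{sec:moduli}

We first translate potential stages into the language of functors. Subsection~\ref{subsec:sections} contains the main step, and Subsection~\ref{subsec:main} deduces the theorems of the introduction.

\subsection{Potential stages}

\begin{definition}[\cite{BRS}]\label{def:potential}
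Let $X$ be a cosimplicial space with $\pi^0H_*X\cong C$. It is an \emph{$\infty$-stage} for $C$ if $\pi^sH_*X=0$ for $s>0$. It is a \emph{potential $n$-stage} for $C$ if
\begin{itemize}
\item[(i)] $\pi^{n+2}H_*X\cong C[n+1]$ as comodules, and $\pi^sH_*X=0$ for $s\neq0,n+2$;
\item[(ii)] its natural homotopy groups vanish in degrees above $n$.
\end{itemize}
For $0\le n\le\infty$, the space $\M_n(C)$ is the classifying space of the corresponding full subcategory of $W$.
\end{definition}

\begin{definition}
Let $0\le n\le\infty$. A functor $F\in\mc P$ is an \emph{$n$-stage} if it is $n$-truncated and $\pi_j\ol F=0$ for $1\le j\le n+1$. It is an $n$-stage \emph{for $C$} if moreover $\pi_0F\cong\Lambda_C$.
\end{definition}

Since $\Phi_F$ is connected, the long exact sequence of $\Phi_F\to F\to\ol F$ shows that an $n$-truncated $F\in\mc P$ is an $n$-stage if and only if
\begin{equation}\label{eq:stage}
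\pi_j\Phi_F\to\pi_jF\quad\text{is bijective for }1\le j\le n.
\end{equation}

\begin{lemma}\label{lem:stages}
\begin{itemize}
\item[(a)] If $F$ is an $n$-stage and $m\le n$, then $\tau_{\le m}F$ is an $m$-stage. If $F\in\mc P$ and $\tau_{\le m}F$ is an $m$-stage for all finite $m$, then $F$ is an $\infty$-stage.
\item[(b)] Let $F$ be an $n$-stage with $n<\infty$ and $\pi_0F=\Lambda_C$. Then $\ol F$ has homotopy only in degrees $0$ and $n+2$, and there is a canonical isomorphism $\pi_{n+2}\ol F\cong D_{C[n+1]}$.
\item[(c)] A cosimplicial space $X$ is a potential $n$-stage for $C$ \textup{(}an $\infty$-stage, if $n=\infty$\textup{)} if and only if $F_X$ is an $n$-stage for $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Corollary~\ref{cor:shift}(a), the maps \eqref{eq:stage} for $F$ and for $\tau_{\le m}F$ agree when $j\le m$.

(b) By Lemma~\ref{lem:spiral}(a), $\Phi_F$ is $(n+1)$-truncated. So $\ol F$ is $(n+2)$-truncated, and the boundary map $\pi_{n+2}\ol F\to\pi_{n+1}\Phi_F$ is an isomorphism. Let $x\in F(G)$ lie in the component $c$. Then \eqref{eq:shift} and Lemma~\ref{lem:spiral}(b) give group isomorphisms
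\[
D_{C[n+1]}(G,c)\cong\pi_0\bigl(F(G^{S^{n+1}})_x\bigr)\xrightarrow{\ \sigma_{n+1}\ }\pi_{n+1}\Phi_F(G,x)\cong\pi_{n+2}(\ol F(G),c),
\]
natural on $\el F$. The composite descends to $\mc J_C$, because $\el F\to\mc J_C$ is full and essentially surjective.

(c) By Lemma~\ref{lem:FX}(b) and Theorem~\ref{thm:cofree}, we have $\pi_0F_X=\Lambda_{\pi^0H_*X}$. Lemmas~\ref{lem:FX} and~\ref{lem:algebra}(b), together with (b), now prove everything except one point: if $F_X$ is an $n$-stage for $C$, then $N=\pi^{n+2}H_*X$ must be identified with $C[n+1]$ as a comodule.

At $(K(V),0)$, the isomorphism of (b) reads $\Hom_\F(N,V)\cong\Hom_\F(C[n+1],V)$, naturally in $V$. It is therefore induced by a linear isomorphism $\theta\colon C[n+1]\to N$. On the dual of either side, a Steenrod operation acts through the morphism $(K_a,0)\to(K_b,0)$ of $\mc J_C$ that represents it. Likewise, the product of $c\in\Hom_\F(C_a,\F)$ with an element $u$ of the dual is the image of $(0,u)$ under the cup product $(K_a,c)\times(K_b,0)\to(K_{a+b},0)$. By naturality the dual of $\theta$ respects both actions. So $\theta$ respects the Steenrod action and the coaction.
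\end{proof}

By Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:stages}(c), \emph{the space $\M_n(C)$ is the $\infty$-groupoid of $n$-stages for $C$}. By Lemma~\ref{lem:FX}(c), the map $\sk^c_n$ becomes $\tau_{\le n-1}$. We make these identifications from now on.

\subsection{Extensions of a stage}\label{subsec:sections}
Let $1\le n<\infty$, let $F$ be an $(n-1)$-stage for $C$, and put $\Lambda=\pi_0F$. For a section $s$ of $\ol F\to\Lambda$ in $\Fun(\hG,\mc S)$, form the pullback of $\eta$ and $s$ in $\mc P$:
\[
P_s=F\times_{\ol F}\Lambda.
\]

\begin{theorem}\label{thm:sections}
The assignment $s\mapsto P_s$ is an equivalence from the space of sections of $\ol F\to\Lambda$ to the fibre of $\tau_{\le n-1}\colon\M_n(C)\to\M_{n-1}(C)$ over $F$.
\end{theorem}

\begin{proof}
Call a map $f\colon E\to F$ in $\mc P$ an \emph{extension} if $E$ is $n$-truncated and $f$ induces $\tau_{\le n-1}E\simeq F$. The fibre in the theorem is the space of extensions in which $E$ is an $n$-stage.

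The map $P_s\to F$ is an extension. Indeed, the fibres of $P_s\to\Lambda$ are fibres of $\eta$, which are connected and $n$-truncated by Lemma~\ref{lem:spiral}(a). The fibres of $P_s\to F$ are fibres of $s$, which are Eilenberg--MacLane spaces of degree $n$ by Lemma~\ref{lem:stages}(b).

Let $f\colon E\to F$ be any extension, and let $t\colon\ol E\to\pi_0E=\Lambda$ be the projection. The universal properties of the pullback and of $\ol E$ give an equivalence of spaces
\begin{equation}\label{eq:lifts}
\{\text{maps }u\colon E\to P_s\text{ over }F\}\simeq\{\text{homotopies }\ol f\simeq st\}.
\end{equation}
Thus each such $u$ factors the naturality square of $\eta$ as
\[
\xymatrix{
E\ar[r]^-u\ar[d]_\eta&P_s\ar[r]\ar[d]&F\ar[d]^\eta\\
\ol E\ar[r]^-t&\Lambda\ar[r]^-s&\ol F.}
\]
The right square is a pullback and $\Lambda$ is discrete. Taking vertical fibres, we find that for $j\ge1$ the map $\pi_j\Phi_E\to\pi_j\Phi_F$ factors as
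\[
\pi_j\Phi_E\longrightarrow\pi_jE\xrightarrow{\ u\ }\pi_jP_s\cong\pi_j\Phi_F.
\]
The composite is bijective for $j\le n$, by Corollary~\ref{cor:shift}(a). Both $E$ and $P_s$ are $n$-truncated, and $u$ is bijective on $\pi_0$. So \eqref{eq:stage} shows that
\begin{center}
\emph{$E$ is an $n$-stage if and only if $u$ is an equivalence.}
\end{center}

Taking $u$ to be the identity, we see that $P_s$ is an $n$-stage, so the map of the theorem is defined. Now let $E$ be an $n$-stage. Every $u$ is then an equivalence. By \eqref{eq:lifts}, the fibre of $s\mapsto P_s$ over $f\colon E\to F$ is therefore the space of factorizations of $\ol f\colon\ol E\to\ol F$ through $t$. (A map $s$ with $st\simeq\ol f$ is automatically a section.) But $t$ is the $(n+1)$-truncation of $\ol E$, by the definition of an $n$-stage, and $\ol F$ is $(n+1)$-truncated, by Lemma~\ref{lem:stages}(b). So this space is contractible.
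\end{proof}

\subsection{The main results}\label{subsec:main}
Throughout, $C$ is an arbitrary unstable coalgebra.

\begin{theorem}\label{thm:zero}
We have $\M_0(C)\simeq B\Aut(C)$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:stage} is empty for $n=0$, so the $0$-stages for $C$ are the set-valued functors isomorphic to $\Lambda_C$. Apply Lemma~\ref{lem:algebra}(b).
\end{proof}

\begin{theorem}\label{thm:square}
For $n\ge1$, the map $\sk^c_n$ is a homotopy pullback of the zero section:
\[
\xymatrix{
\M_n(C)\ar[rr]\ar[d]_{\sk^c_n}&&B\Aut_C(C[n])\ar[d]^{[0]}\\
\M_{n-1}(C)\ar[rr]^-{H_*}&&\widetilde{\AQ}{}^{n+2}_C(C;C[n]).}
\]
The lower map is induced by homology: it sends $X$ to the point classifying the functor $G\mapsto|\Hom_\CA(H_*X^\bullet,H_*G)|$.
\end{theorem}

\begin{proof}
Write $\mc T=\mc T_{n+1}(C,C[n])$ and $\mc T^+=\mc T^+_{n+1}(C,C[n])$. By Lemma~\ref{lem:stages}(b), the assignment $F\mapsto\ol F$ defines a map $\M_{n-1}(C)\to\mc T$. By Lemma~\ref{lem:FX}(b), it has the stated description. The construction $(F,s)\mapsto P_s$ is a map
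\[
\M_{n-1}(C)\times_{\mc T}\mc T^+\longrightarrow\M_n(C)
\]
over $\M_{n-1}(C)$, and Theorem~\ref{thm:sections} says that it is an equivalence on every fibre. Proposition~\ref{prop:twostage} identifies $\mc T^+\to\mc T$ with $[0]$.
\end{proof}

\begin{corollary}\label{cor:fibre}
If $X$ is a potential $n$-stage for $C$ and $n\ge1$, then the homotopy fibre of $\M_n(C)\to\M_{n-1}(C)$ over $\sk^c_nX$ is equivalent to $\AQ^{n+1}_C(C;C[n])$.
\end{corollary}

\begin{proof}
A non-empty fibre of $[0]$ is $\Omega\AQ^{n+2}_C(C;C[n])\simeq\AQ^{n+1}_C(C;C[n])$.
\end{proof}

\begin{remark}
The isomorphism in Lemma~\ref{lem:stages}(b) is canonical, so $\M_{n-1}(C)\to B\Aut_C(C[n])$ factors through $B\Aut(C)$. By base change, Theorem~\ref{thm:square} remains true with $\Aut(C)$ in place of $\Aut_C(C[n])$ in both right-hand corners. This is the form of the square that appears in \cite{BP2}.
\end{remark}

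\begin{theorem}\label{thm:limit}
The map $\M_\infty(C)\to\holim_n\M_n(C)$ is an equivalence.
\end{theorem}

\begin{proof}
Postnikov towers of spaces converge, in the sense that $\mc S\simeq\lim_n\tau_{\le n}\mc S$ \cite[7.2.1.10]{HTT}. Hence
\[
\Fun(\G,\mc S)^\simeq\simeq\lim_n\Fun(\G,\tau_{\le n}\mc S)^\simeq.
\]
A functor preserves products if and only if all its truncations do. By Lemma~\ref{lem:stages}(a), it therefore lies in $\M_\infty(C)$ if and only if its $n$-truncation lies in $\M_n(C)$ for every $n$. Restrict to these components.
\end{proof}

For an $\infty$-stage $X$, the homology spectral sequence is concentrated on the line $s=0$. Strong convergence thus implies that
\begin{equation}\label{eq:edge}
H_*\Tot X\longrightarrow\pi^0H_*X
\end{equation}
is an isomorphism, and this is all that we use. We need the following special case of Bousfield's convergence theorems \cite[Theorems 3.4 and 3.6]{Bou87}, on which \cite{BRS} relies at the same point: \emph{if every $X^s$ is a simply connected GEM and $\pi^sH_*X=0$ for $s>0$, then the homology spectral sequence of $X$ converges strongly.}

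\begin{theorem}\label{thm:top}
Assume that the homology spectral sequence converges strongly for every $\infty$-stage for $C$ whose terms are GEMs, in the sense that \eqref{eq:edge} is an isomorphism. Then $X\mapsto\Tot RX$ induces an equivalence $\M_\infty(C)\simeq\M_{\rm Top}(C)$. The assumption holds when $C_0=\F$ and $C_1=0$.
\end{theorem}

\begin{proof}
For a space $Y$, let $h^Y=\map(Y,-)\in\mc P$. This is the functor of the constant cosimplicial space $cY$, so it is an $\infty$-stage for $H_*Y$. Moreover $h$ inverts exactly the homology equivalences. If $X$ is a resolution of $F\in\mc P$, the Yoneda lemma gives
\[
\map(F,h^Y)\simeq\Tot\map(Y,X^\bullet)\simeq\map(Y,\Tot X).
\]
So $h\colon\mc S\to\mc P^{\op}$ has a right adjoint $L$, and $LF\simeq\Tot X$ for every resolution $X$. The counit $\epsilon\colon F\to h^{LF}$ is induced by $c\Tot X\to X$. For an $\infty$-stage $F$, it is thus an equivalence if and only if \eqref{eq:edge} is an isomorphism for one, and hence for every, resolution of $F$.

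Under the assumption, $\epsilon$ is an equivalence for all $F\in\M_\infty(C)$, so $LF$ realizes $C$. If $Y$ realizes $C$, the triangle identity shows that the unit $Y\to Lh^Y$ is a homology equivalence. The adjunction therefore restricts to one between $\M_\infty(C)$ and the $\infty$-category of realizations of $C$ and homology equivalences. Adjoint functors induce inverse equivalences of classifying spaces, and Lemma~\ref{lem:strict} gives the first claim.

Now let $C_0=\F$ and $C_1=0$, and let $F\in\M_\infty(C)$. Run the construction of Lemma~\ref{lem:res} from the initial simplicial object, using only the objects $(K_m,x)$ with $m\ge2$. This gives a cosimplicial space $X$ whose terms are simply connected GEMs, with a map $F_X\to F$ that is an equivalence at $K_m$ for $m\ge2$.

For $m\le1$, consider the maps $h^{*}\to F_X\to F$ out of the initial object $h^*$ of $\mc P$, where $*$ is the one-point space. The first is an equivalence at $K_m$, because each $X^s$ is simply connected. So is the composite: by \eqref{eq:stage} and Lemma~\ref{lem:spiral}(b), it induces on $\pi_j$ the dual of the counit $C\to\F$ in degree $m-j\le1$. Hence $X$ is a resolution of $F$, and Bousfield's theorem shows that $\epsilon$ is an equivalence.
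\end{proof}

\begin{remark}
Whenever \eqref{eq:edge} is also an isomorphism for $X$ itself, the map $\Tot X\to\Tot RX$ is a homology equivalence. So Theorem~\ref{thm:top} contains the formulation of \cite{BRS}, where convergence is assumed for all $\infty$-stages. In general the replacement by GEMs is needed. If $A$ is a pointed acyclic space with $\pi_1A\neq1$, its cobar construction is an $\infty$-stage for $\F$ whose totalization $\Omega A$ is disconnected.
\end{remark}

\appendix

\section{Classifying spaces of weak equivalences}\label{sec:app}

The moduli spaces of \cite{BRS} are nerves of ordinary categories. The following standard lemma allows us to compute them in $\infty$-categories. We used it for $I=\Delta$ and for the one-point category.

\subsection{Strict and coherent diagrams}

\begin{lemma}\label{lem:strict}
Let $I$ be a small category, and let $\mc V$ be a subcategory of $\Fun(I,\mc S)$ containing every equivalence whose source lies in $\mc V$. Let $V$ be its preimage in the ordinary category of $I$-diagrams of simplicial sets. Then $BV\to B\mc V$ is an equivalence.
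\end{lemma}

\begin{proof}
For every small category $J$, the category of $J$-diagrams of simplicial sets and objectwise weak equivalences has classifying space $\Fun(J,\mc S)^\simeq$. This is the theorem of Dwyer and Kan \cite{DKclass}, combined with \cite[4.2.4.4]{HTT}. Let $V_m$ be the category of functors $[m]\to V$ and objectwise weak equivalences. Taking $J=[m]\times I$ and restricting to components gives $BV_m\simeq\map([m],\mc V)$, naturally in $m$.

The realization of the right side is $B\mc V$. To realize the left side, fix instead the degree $q$ in the nerve of $V_m$. We then obtain the nerve of the category whose objects are chains of $q$ objectwise weak equivalences, and whose morphisms are natural transformations with components in $V$. This category deforms onto the constant chains, which form a copy of $V$. So the left side realizes to $BV$.
\end{proof}

\end{document}
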